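\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{prf}{\noindent{\it Proof.}\ }{\hfill$\Box$\medskip}
\newenvironment{prfn}[1]{\noindent{\it Proof of #1.}\ }{\hfill$\Box$\medskip}

\newcommand{\p}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{The Wu--Xu Frobenius Manifolds\\ from a Cauchy Transform on Three Circles}
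\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wu and Xu that certain spaces of pairs
of even meromorphic functions are infinite-dimensional semisimple Frobenius
manifolds. A point is encoded by one function on three concentric circles, and
the whole potential is a quadratic form in this function. A single computation
gives all its third derivatives, and Liouville's theorem gives associativity.
The proof also yields a closed formula for the rational part of the potential
and identifies the tangent algebra at a generic point.
\end{abstract}

\section{Introduction}

Frobenius manifolds are Dubrovin's geometric form \cite{Du} of the
associativity equations of two-dimensional topological field theory. A
\emph{Frobenius algebra} is a commutative associative algebra with a unity $e$
and a nondegenerate symmetric bilinear form that satisfies
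$\la X\cdot Y,Z\ra=\la X,Y\cdot Z\ra$.

\begin{defn}[\cite{Du}]
A Frobenius manifold of charge $d$ is a manifold with a smoothly varying
Frobenius algebra structure on its tangent spaces and a vector field $E$,
subject to three axioms.
\begin{description}
\item[(F1)] The metric $\la\ ,\ \ra$ is flat, and $e$ is parallel for its
Levi-Civita connection $\nabla$.
\item[(F2)] For $c(X,Y,Z)=\la X\cdot Y,Z\ra$, the tensor $\nabla c$ is totally
symmetric.
\item[(F3)] $\nabla\nabla E=0$, and $Lie_E$ multiplies the product by $1$ and
the metric by $2-d$.
\end{description}
\end{defn}

A \emph{potential} is a function whose third derivatives in flat coordinates
are the components of $c$. Its existence implies (F2). The manifold is
\emph{semisimple} if its tangent algebras at generic points are semisimple. In
infinite dimension, Wu and Xu \cite{WX} take this to mean that the algebra has
no nilpotent elements. We shall prove the stronger statement that it is an
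algebra of functions under pointwise multiplication.

Carlet, Dubrovin and Mertens \cite{CDM} found the first infinite-dimensional
example, which underlies the dispersionless 2D Toda hierarchy. Wu and Xu
adapted their method to the two-component BKP hierarchy. They define a product
of covectors and carry it to the tangent space by inverting the metric. They
then list ten types of three-point functions and compare them with the
derivatives of the potential. A separate calculation with four-point functions
shows that the rational part of the potential exists.

Later work also starts from a product of covectors. Szablikowski \cite{Sz}
derived the associativity of such products from the Rota--Baxter identity. Ma,
Wu and Zuo \cite{MWZ1,MWZ2} treated the genus-zero Whitham hierarchy, and Ma
\cite{Ma} showed that the manifolds of \cite{WX} are even reductions of theirs.
In this paper we work directly with tangent vectors and treat all types of flat
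coordinates at once.

We now state the theorem. Let $\cH^-$ and $\cH^+$ be the spaces of even
functions holomorphic near the closed discs $\{|z|\ge1\}\cup\{\infty\}$ and
$\{|z|\le1\}$. For positive integers $m,n$ consider the pairs
\[
(a,\hat a)\in(z^{2m},0)+z^{2m-2}\cH^-\times z^{-2n}\cH^+ ,
\]
and put $\zeta=a-\hat a$ and $l=a_++\hat a_-$. Here $u_+$ and $u_-$ are the
nonnegative and the negative part of a Laurent series. Let $\cM_{m,n}$ be the
set of pairs with the following properties.
\begin{description}
\item[(M1)] The pole of $\hat a$ at $0$ has order exactly $2n$.
\item[(M2)] None of $a\hat a'-a'\hat a$, $\zeta'$, $l'$ vanishes on the unit
circle $S^1$.
\item[(M3)] On $S^1$ the function $\zeta$ winds twice around $0$, and
$\zeta^{1/2}$ maps $S^1$ biholomorphically onto a simple curve $\Gamma$ around
$0$.
\end{description}
These conditions are open for the $C^1$ norm on $S^1$. The neighborhoods of the
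two discs, written $|z|>1-\epsilon$ and $|z|<1+\epsilon$ in \cite{WX}, must be
allowed to shrink, because the structure involves $1/\zeta$ and $1/\zeta'$. So
we work with germs, as in \cite{MWZ2}. Derivatives on $\cM_{m,n}$ are taken
along families that are jointly holomorphic in $z$ and finitely many
parameters.

Take $l^{1/2m}=z+O(z^{-1})$ at $\infty$, and choose locally on $\cM_{m,n}$ a
branch of $\zeta^{1/2}$ and a branch of $l^{1/2n}$ at $0$. Define
\begin{equation}\label{coord}
\begin{aligned}
t^i&=\frac{2}{2i-1}\,\frac1{2\pi\ii}\oint_{S^1}\zeta^{\frac{1-2i}{2}}\,dz,
 && i\in\mathbb Z,\\
h^j&=-\frac{2m}{2j-1}\,\res_{\infty}\,l^{\frac{2j-1}{2m}}\,dz, && 1\le j\le m,\\
\hat h^k&=\frac{2n}{2k-1}\,\res_{0}\,l^{\frac{2k-1}{2n}}\,dz, && 1\le k\le n.
\end{aligned}
\end{equation}

\begin{thm}[Wu--Xu \cite{WX}]\label{main}
For all $m,n\ge1$, the space $\cM_{m,n}$ is a semisimple Frobenius manifold of
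charge $1-\frac1m$, with flat coordinates \eqref{coord} and the following data.
\begin{itemize}
\item[(i)] The unity is $e=\p/\p h^m$.
\item[(ii)] The Euler vector field is
\[
\cE=\sum_{i\in\mathbb Z}\frac{m(1-2i)+1}{2m}\,t^i\frac{\p}{\p t^i}
+\sum_{j=1}^m\frac jm\,h^j\frac{\p}{\p h^j}
+\sum_{k=1}^n\Big(\frac{2k-1}{2n}+\frac1{2m}\Big)\hat h^k\frac{\p}{\p\hat h^k}.
\]
\item[(iii)] The potential is
\begin{align}
\cF_{m,n}={}&\frac1{(2\pi\ii)^2}\oint\!\!\oint_{|z_1|<|z_2|}
\Big(\frac12\zeta(z_1)\zeta(z_2)-\zeta(z_1)l(z_2)+l(z_1)\zeta(z_2)\Big)\notag\\
&\qquad\qquad\times\log\frac{z_2-z_1}{z_2}\,dz_1dz_2+F_{m,n},\label{poten}
\end{align}
where $F_{m,n}$ is a rational function of the $h^j$ and $\hat h^k$ such that,
for any three $u_1,u_2,u_3$ of these variables,
\begin{equation}\label{poten2}
\frac{\p^3F_{m,n}}{\p u_1\p u_2\p u_3}
=-(\res_\infty+\res_0)\,\frac{\p_{u_1}l\;\p_{u_2}l\;\p_{u_3}l}{l'}\,dz .
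\end{equation}
\end{itemize}
\end{thm}

The proof rests on two observations. First, the polar parts of $l$ can be
completed to functions whose inverses are \emph{exactly} affine in the flat
coordinates, as the inverse of $\zeta^{1/2}$ is. We place these functions on a
small and a large circle, and $\zeta$ on $S^1$. The pair $(a,\hat a)$ is then
the Cauchy transform of one function $f$, and $\cF_{m,n}$, including $F_{m,n}$,
is quadratic in $f$. Second, Liouville's theorem embeds each tangent space,
with its product, in an algebra that is visibly associative. Only elementary
complex analysis is needed.

Several ingredients come from earlier work. The coordinates, the metric and the
double integral are those of \cite{WX}, modelled on \cite{Du,CDM}, and the
differentiation rule \eqref{lagr}, which goes back to Lagrange, is applied
there to $\zeta$. Multiplication modulo the derivative of a superpotential is
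the usual Landau--Ginzburg rule \cite{DVV,Du}. Our formula \eqref{prod} is one
of the open WDVV equations. Ma \cite{Ma} proved it, with the same $P$ and
$\hat P$, for the Frobenius structure already constructed in \cite{MWZ2}; see
\cite{BB,Al} for finite dimension. Here it serves as the definition of the
product. Contour-integral free energies are familiar from Krichever's work
\cite{Kr}. I have not seen elsewhere the three-circle form of the potential or
the resulting formula \eqref{Fclosed} for $F_{m,n}$.

Theorem~\ref{main} is proved in Section~2, and Section~3 contains closing
remarks.

\section{Construction of the Frobenius structure}

We write $\int_\gamma u$ for $\frac1{2\pi\ii}\oint_\gamma u\,dz$, with circles
oriented counterclockwise. A tangent vector $X$ is identified with the pair
$(Xa,X\hat a)\in z^{2m-2}\cH^-\times z^{-2n}\cH^+$. Since
\begin{equation}\label{recon}
a=l+\zeta_-,\qquad \hat a=l-\zeta_+ ,
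\end{equation}
the even function $\zeta$ and the even Laurent polynomial
$l=z^{2m}+\dots+\mathrm{const}\cdot z^{-2n}$ can be varied independently.

\subsection{Three circles and a flat metric}

Let $\psi_1(w)$ be the inverse function of $\zeta^{1/2}$. It is odd and
holomorphic near $\Gamma$. Put
\[
\psi_0(w)=\frac1{2n}\sum_{k=1}^n\hat h^kw^{1-2k},\qquad
\psi_\infty(w)=w-\frac1{2m}\sum_{j=1}^mh^jw^{1-2j}.
\]
By (M1) we have $\hat h^1\ne0$, so both functions are invertible near
$w=\infty$. Define even functions
\[
\hat\lm=(\psi_0^{-1})^{2n}\ \text{ near }z=0,\qquad
\lm=(\psi_\infty^{-1})^{2m}\ \text{ near }z=\infty .
\]

\begin{lem}\label{lem-coord}
One has $l=\lm_++\hat\lm_-$. The variables \eqref{coord} are local coordinates
in which $\psi_0,\psi_1,\psi_\infty$ are affine, and
$\p\psi_1/\p t^i=\frac12w^{2i-1}$.
\end{lem}

\begin{prf}
Integration by parts in \eqref{coord} shows that the inverse functions of
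$l^{1/2m}$ and $l^{1/2n}$ are $\psi_\infty+O(w^{-2m-1})$ and
$\psi_0+O(w^{-2n-1})$ as $w\to\infty$. After inverting and taking powers, this
says that
\[
l=\lm\,\big(1+O(z^{-2m-2})\big)\ \text{ at }\infty,\qquad
l=\hat\lm\,\big(1+O(z^{2n})\big)\ \text{ at }0,
\]
that is, $l=\lm_++\hat\lm_-$. Each step is reversible, so the $h^j$ and
$\hat h^k$ are local coordinates on the space of the polynomials $l$.

Next, $\psi_1$ determines $\zeta$, and any small odd holomorphic perturbation
of $\psi_1$ near $\Gamma$ defines a nearby $\zeta$. Integration by parts gives
$t^i=\frac1{\pi\ii}\oint_\Gamma\psi_1w^{-2i}dw$. These linear functionals
separate odd functions. Indeed, if they all vanish on such a function, then its
Cauchy integral vanishes near $0$ and $\infty$, hence on both sides of
$\Gamma$, and so does the jump across $\Gamma$.
\end{prf}

Call a vector field $X$ \emph{constant} if $X\psi_0$, $X\psi_1$,
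$X\psi_\infty$, taken at fixed $w$, do not depend on the point. Constant fields
commute, and every tangent vector extends locally to one.

Choose $r<1<R$ such that $\psi_0^{-1}$ is univalent near $|z|\le r$ and
$\psi_\infty^{-1}$ is univalent near $|z|\ge R$, with no zeros there. Let $C$
be the union of the circles $C_0$, $C_1=S^1$, $C_\infty$ of radii $r,1,R$.
Define an even function near $C$ by
\[
f=\hat\lm\ \text{ on }C_0,\qquad f=\zeta\ \text{ on }C_1,\qquad
f=-\lm\ \text{ on }C_\infty .
\]
Near each circle, $f=\pm w(z)^N$, where $w(z)$ is the inverse of the
corresponding $\psi$ and $N=2n,2,2m$ respectively. In particular $f'\neq0$.
Differentiating $\psi(w(z))=z$ along a tangent vector $X$ gives
\begin{equation}\label{sX}
s_X:=\frac{Xf}{f'}=\frac{Xw}{w'}=-(X\psi)\big(w(z)\big).
\end{equation}
Thus $s_X$ is odd. It extends holomorphically to the inside of $C_0$ and to the
outside of $C_\infty$, where it vanishes at $\infty$. Define
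\begin{equation}\label{metric}
\la X,Y\ra=-\int_C\frac{Xf\;Yf}{f'}=-\int_Cs_Y\,Xf .
\end{equation}

\begin{lem}\label{lem-flat}
The form \eqref{metric} is a nondegenerate flat metric, and the constant fields
are parallel.
\end{lem}

\begin{prf}
In the variable $w$, each circle contributes
$-\frac1{2\pi\ii}\oint X\psi\,Y\psi\,d(\pm w^N)$, which is independent of the
point if $X$ and $Y$ are constant. Hence the flat torsion-free connection that
makes the constant fields parallel preserves \eqref{metric}. Since $w(C_0)$
runs clockwise, the same expression gives
\begin{equation}\label{gram}
\la X,\p_{t^i}\ra=-\frac{Xt^{-i}}2,\qquad
\la X,\p_{h^j}\ra=\frac{Xh^{m+1-j}}{2m},\qquad
\la X,\p_{\hat h^k}\ra=\frac{X\hat h^{n+1-k}}{2n}.
\end{equation}
Nondegeneracy now follows from Lemma~\ref{lem-coord}.
\end{prf}

We shall need one estimate. Let $(b,\hat b)$ be either $(a,\hat a)$ or $(l,l)$.
Then $b_+=\lm_+$ and $\hat b_-=\hat\lm_-$ identically on $\cM_{m,n}$. Moreover
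$X\lm=O(z^{2m-2})$ and $X\hat\lm=O(z^{-2n})$, while $\lm'$ and $\hat\lm'$ have
poles of order exactly $2m-1$ and $2n+1$. Therefore
\begin{equation}\label{est}
\begin{aligned}
\frac{X\lm\,Y\lm}{\lm'}&=\frac{Xb\,Yb}{b'}+O(z^{-3})&&\text{at }\infty,\\
\frac{X\hat\lm\,Y\hat\lm}{\hat\lm'}&=\frac{X\hat b\,Y\hat b}{\hat b'}+O(z)&&\text{at }0 .
\end{aligned}
\end{equation}
In particular \eqref{metric} is the metric of \cite{WX}:
\begin{equation}\label{metric2}
\la X,Y\ra=-\int_{S^1}\frac{X\zeta\,Y\zeta}{\zeta'}
-(\res_\infty+\res_0)\frac{Xl\,Yl}{l'}\,dz .
\end{equation}

\subsection{The multiplication}

The Cauchy transform of a function $u$ holomorphic near $C$ is
\[
Ku(z)=\frac1{2\pi\ii}\oint_C\frac{u(y)\,dy}{z-y},\qquad z\notin C .
\]
Each circle contributes $u_-$ on its outside and $-u_+$ on its inside, the
Laurent series being taken on that circle. So $K$ commutes with $\p_z$ and
preserves parity, $Ku$ vanishes at $\infty$, and $Ku$ continues across $C$ from
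either side. If $[\,\cdot\,]$ denotes the outer minus the inner boundary value,
then $[Ku]=u$. By \eqref{recon} and Lemma~\ref{lem-coord},
\begin{equation}\label{Kf}
Kf=a\ \text{ on }1<|z|<R,\qquad Kf=\hat a\ \text{ on }r<|z|<1 .
\end{equation}

Given tangent vectors $X$ and $Y$, put $g=f's_Xs_Y$. Let $P$ and $\hat P$ be
the restrictions of $Kg$ to the two annuli in \eqref{Kf}. They are odd, and
\begin{equation}\label{jumpP}
P-\hat P=\zeta's_Xs_Y\quad\text{on }S^1 .
\end{equation}
The circles $C_0$ and $C_\infty$ contribute to them only the polar parts of
$X\hat\lm\,Y\hat\lm/\hat\lm'$ and $X\lm\,Y\lm/\lm'$. Hence $P$ is holomorphic
on $1\le|z|<\infty$ and $\hat P$ on $0<|z|\le1$. By \eqref{est},
\[
P=\frac{Xa\,Ya}{a'}+O(z^{-1})\ \text{ at }\infty,\qquad
\hat P=\frac{X\hat a\,Y\hat a}{\hat a'}+O(z)\ \text{ at }0 .
\]
It follows that
\begin{equation}\label{prod}
X\cdot Y:=\big(Xa\,Ya-a'P,\ \ X\hat a\,Y\hat a-\hat a'\hat P\big)
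\end{equation}
is a tangent vector. It depends holomorphically on the point.

Let $J$ be the algebra of even functions holomorphic near $1\le|z|<\infty$,
modulo those divisible there by $a'$. Define $\hat J$ likewise from $\hat a'$
and $0<|z|\le1$. Let $\cO$ be the algebra of even functions holomorphic near
$S^1$. Since $X\zeta=\zeta's_X$, there is a unique $\phi_X\in\cO$ with
\begin{equation}\label{phi}
Xa=\phi_X+a's_X,\qquad X\hat a=\phi_X+\hat a's_X\quad\text{near }S^1 .
\end{equation}

\begin{lem}\label{lem-kappa}
The linear map
\[
\kappa:\ T_{(a,\hat a)}\cM_{m,n}\to J\times\cO\times\hat J,\qquad
X\mapsto(Xa,\ \phi_X,\ X\hat a)
\]
is injective, and $\kappa(X\cdot Y)=\kappa(X)\kappa(Y)$.
\end{lem}

\begin{prf}
Suppose $\kappa(X)=0$. Then $Xa/a'$ is holomorphic on $|z|\ge1$ and vanishes at
$\infty$, and $X\hat a/\hat a'$ is holomorphic on $|z|\le1$. By \eqref{phi}
both equal $s_X$ near $S^1$. Liouville's theorem gives $X=0$.

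The first and last components of $\kappa$ are multiplicative by \eqref{prod}.
For the middle one, substitute \eqref{phi} into \eqref{prod}. This gives
$X\cdot Y=(\phi_X\phi_Y+a'\sigma,\ \phi_X\phi_Y+\hat a'\sigma)$, where
\[
\sigma=\phi_Xs_Y+\phi_Ys_X+a's_Xs_Y-P
=\phi_Xs_Y+\phi_Ys_X+\hat a's_Xs_Y-\hat P .
\]
The two expressions agree by \eqref{jumpP}. Subtracting the components of
$X\cdot Y$ gives $s_{X\cdot Y}=\sigma$, and so $\phi_{X\cdot Y}=\phi_X\phi_Y$.
\end{prf}

\begin{cor}\label{cor-alg}
The product \eqref{prod} is commutative and associative, with unity
$e=(1,1)=\p/\p h^m$.
\end{cor}

\begin{prf}
The target of $\kappa$ is commutative and associative, and $\kappa(e)$ is its
unity. Since $e\zeta=0$ and $el=1$, differentiating \eqref{coord} gives
$et^i=e\hat h^k=0$ and $eh^j=\delta_{jm}$.
\end{prf}

\subsection{The potential and the Euler vector field}

Let $Hu$ be the mean of the two boundary values of $Ku$ on $C$. The jump of a
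product is
\begin{equation}\label{jump}
[Ku\,Kv]=u\,Hv+v\,Hu .
\end{equation}
As $Ku\,Kv=O(z^{-2})$ at $\infty$, Cauchy's theorem shows that the integral of
\eqref{jump} over $C$ is zero. Thus $H$ is skew-symmetric for the pairing
$\int_Cuv$.

An even function $v$ near $C$ has a unique odd primitive $\p^{-1}v$. The
operator $\p^{-1}$ is also skew-symmetric, and it commutes with $H$. Hence
\[
\beta(u,v)=-\int_CHu\;\p^{-1}v
\]
is a symmetric bilinear form on even functions. Put
\begin{equation}\label{Phi}
\Phi=\tfrac12\,\beta(f,f).
\end{equation}

\begin{prop}\label{prp-key}
For constant fields $X,Y,Z$ one has $XYZ\,\Phi=\la X\cdot Y,Z\ra$.
\end{prop}

\begin{prf}
By \eqref{sX}, $s_X$ is a fixed function of $w$, and $Yw=s_Yw'$. So
$Ys_X=s_Ys_X'$. Starting from $Xf=f's_X$, we get
\begin{equation}\label{lagr}
XYf=(f's_Xs_Y)',\qquad XYZf=(f's_Xs_Ys_Z)'' .
\end{equation}
With $g=f's_Xs_Y$ as before, the Leibniz rule gives
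\begin{align*}
XYZ\,\Phi&=\beta(Xf,YZf)+\beta(Yf,XZf)+\beta(Zf,XYf)+\beta(f,XYZf)\\
&=-\int_C\Big(s_Z\,Yf\,H(Xf)+s_Z\,Xf\,H(Yf)+g\,H(s_Zf')+(s_Zg)'\,Hf\Big)\\
&=-\int_Cs_Z\Big(Yf\,H(Xf)+Xf\,H(Yf)-f'\,Hg-g\,H(f')\Big).
\end{align*}
In the last step we used the skew-symmetry of $H$ and integrated by parts. By
\eqref{jump}, the last bracket is the jump of
\[
U=K(Xf)\,K(Yf)-K(f')\,Kg .
\]

Let $W=X\cdot Y$. By \eqref{Kf} and \eqref{prod}, the difference $U-K(Wf)$
vanishes between $C_0$ and $C_\infty$. Inside $C_0$ and outside $C_\infty$,
this difference and $s_Z$ are holomorphic, and both vanish at $\infty$. By
Cauchy's theorem we may therefore replace $[U]$ by $[K(Wf)]=Wf$ in the
integral. Thus $XYZ\,\Phi=-\int_Cs_Z\,Wf=\la W,Z\ra$.
\end{prf}

It remains to compare $\Phi$ with \eqref{poten}. For even Laurent series
$u=\sum u_pz^p$ and $v=\sum v_pz^p$, let
\[
B(u,v)=-\sum_{k\ge1}\frac{u_{-2k}\,v_{2k-2}}{2k-1},
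\]
which depends only on $u_-$ and $v_+$. Expanding the logarithm shows that the
double integral in \eqref{poten} equals
$\frac12B(\zeta,\zeta)-B(\zeta,l)+B(l,\zeta)$.

\begin{lem}\label{lem-F}
The function
\begin{equation}\label{Fclosed}
F_{m,n}=\tfrac12B(\lm,\lm)+\tfrac12B(\hat\lm,\hat\lm)-B(\hat\lm,\lm)
\end{equation}
is a polynomial in the $h^j$, the $\hat h^k$ and $1/\hat h^1$, and it satisfies
\eqref{poten2}. With this choice of $F_{m,n}$ one has $\Phi=\cF_{m,n}$.
\end{lem}

\begin{prf}
The Laurent coefficients of $\lm$ and $\hat\lm$ are polynomials in the stated
variables. The three sums in \eqref{Fclosed} are finite, because $\lm_+$ and
$\hat\lm_-$ have finitely many terms.

Suppose that $u$ is supported on one of the circles and $v$ on a larger one.
There $Hu=u_-$, so $\beta(u,v)=B(u,v)$. On the circle of $u$ itself,
$Hu=u_--\frac12u$ and $\int u\,\p^{-1}u=0$, so $\beta(u,u)=B(u,u)$. Expanding
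\eqref{Phi} over the three circles, we obtain
\[
\Phi=\tfrac12B(\zeta,\zeta)-B(\zeta,\lm)+B(\hat\lm,\zeta)+F_{m,n}.
\]
This is $\cF_{m,n}$, since $\lm_+=l_+$ and $\hat\lm_-=l_-$.

The same expansion shows that $F_{m,n}$ is what \eqref{Phi} becomes when the
circle $C_1$ is omitted. So omit $C_1$, and let $X,Y,Z$ be constant fields in
the variables $h^j,\hat h^k$. Between the two remaining circles $Kf=l$, and
$Kg$ is a Laurent polynomial $Q$. By \eqref{est} with $b=\hat b=l$, the even
Laurent polynomial $Xl\,Yl-l'Q$ is $O(z^{2m-2})$ at $\infty$ and $O(z^{-2n})$
at $0$. It therefore equals $Wl$ for a vector $W$ with $W\zeta=0$. The proof of
Proposition~\ref{prp-key} applies word for word and, with \eqref{metric2},
gives
\[
XYZ\,F_{m,n}=\la W,Z\ra
=-(\res_\infty+\res_0)\Big(\frac{Xl\,Yl\,Zl}{l'}-Q\,Zl\Big)dz .
\]
The two residues of the Laurent polynomial $Q\,Zl$ cancel, which proves
\eqref{poten2}.
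\end{prf}

\begin{exam}\rm
Let $m=1$, $n=2$, and write $h=h^1$, $p=\hat h^1/4$, $q=\hat h^2/4$. Then
\[
\lm=z^2+h-\frac{h^2}{4z^2}+\frac{h^3}{4z^4}+\cdots,\qquad
\hat\lm=\frac{p^4}{z^4}+\frac{4pq}{z^2}-\frac{2q^2}{p^2}+\frac{8q^3}{p^5}z^2+\cdots,
\]
and \eqref{Fclosed} gives
\[
F_{1,2}=\frac{h^3}{12}+\frac{h\,\hat h^1\hat h^2}{4}+\frac{(\hat h^1)^4}{768}
+\frac{(\hat h^2)^3}{6\,\hat h^1},
\]
in agreement with \cite[Section~4]{WX}.
\end{exam}

\begin{lem}\label{lem-E}
The vector field $\cE$ satisfies {\rm(F3)} with $d=1-\frac1m$.
\end{lem}

\begin{prf}
For $\rho=\exp(\tau/2m)$ near $1$, apply the rescaling
$u(z)\mapsto\rho^{2m}u(z/\rho)$ to $a$ and $\hat a$. This is a local flow on
$\cM_{m,n}$ with time $\tau$, and it rescales $\zeta$ and $l$ in the same way.
By \eqref{coord}, it multiplies $t^i$, $h^j$, $\hat h^k$ by
\[
\rho^{m(1-2i)+1},\qquad \rho^{2j},\qquad \rho^{m(2k-1)/n+1}.
\]
So its generator is $\cE$. The flow is linear in the flat coordinates, whence
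$\nabla\nabla\cE=0$.

Each $\psi(w)$ becomes $\rho\,\psi(\rho^{-2m/N}w)$, so $f$ is rescaled like
$a$. The flow therefore multiplies the metric \eqref{metric} by $\rho^{2m+2}$.
It multiplies $\Phi$, and hence $c=\nabla^3\Phi$, by $\rho^{4m+2}$.
Consequently it multiplies the product by $\rho^{2m}=\exp\tau$, and
$2-d=(2m+2)/2m$.
\end{prf}

\subsection{Semisimplicity}

Consider the zeros of $a'$ in $1\le|z|<\infty$ and those of $\hat a'$ in
$0<|z|\le1$. They are finite in number and come in pairs $\pm p$. Call the
point $(a,\hat a)$ \emph{generic} if all of them are simple and lie off $S^1$.

\begin{prop}\label{prp-ss}
The generic points form an open dense subset of $\cM_{m,n}$. At a generic point
with $\nu$ pairs of zeros, the tangent algebra is isomorphic to
$\cO\times\mathbb C^\nu$ with pointwise multiplication.
\end{prop}

\begin{prf}
The functions $z^{1-2m}a'$ and $z^{2n+1}\hat a'$ are holomorphic on the two
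closed discs and nonzero at their centers. So openness follows from Hurwitz's
theorem. At the point $(a+\tau z^{-2},\ \hat a+\hat\tau z^2)$, the zeros are
the solutions of $z^3a'=2\tau$ and of $z^{-1}\hat a'=-2\hat\tau$. This point is
generic unless a right-hand side is a critical value of the corresponding
left-hand side, or one of its values on $S^1$. The excluded parameters have
measure zero, which proves density.

At a generic point, evaluation at the zeros embeds $J\times\hat J$ in
$\mathbb C^\nu$. By Lemma~\ref{lem-kappa}, the tangent algebra embeds in
$\cO\times\mathbb C^\nu$. To see that the embedding is onto, prescribe
$\phi\in\cO$ and a value at each pair of zeros. Take odd rational functions
$q,\hat q$ that vanish at $\infty$ and have at most simple poles, located at
those zeros of $a'$ and $\hat a'$ respectively, such that $a'q$ and
$\hat a'\hat q$ take the prescribed values there. Put
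\[
G=\frac\phi{a'}-\frac\phi{\hat a'}-q+\hat q\ \text{ near }S^1,\qquad
X=\big(a'(q+G_-),\ \hat a'(\hat q-G_+)\big).
\]
Then $X$ is a tangent vector with the prescribed values. Also
$Xa/a'-X\hat a/\hat a'=\phi\,(1/a'-1/\hat a')$, so $\phi_X=\phi$ by
\eqref{phi}.
\end{prf}

\begin{prfn}{Theorem~\ref{main}}
Lemma~\ref{lem-flat} and Corollary~\ref{cor-alg} provide a flat metric and a
commutative associative product with parallel unity $\p/\p h^m$. This gives
(F1) and (i). By Proposition~\ref{prp-key}, $c=\nabla^3\Phi$. Hence $c$ is
symmetric, so the metric is invariant, and (F2) holds. Lemma~\ref{lem-F} gives
(iii), Lemma~\ref{lem-E} gives (F3), (ii) and the charge, and
Proposition~\ref{prp-ss} gives semisimplicity.
\end{prfn}

\begin{rem}\rm
The $\cO$-component of $\kappa(\cE)$ is $(a'\hat a-\hat a'a)/\zeta'$, whose
values are the canonical coordinates of \cite[Section~2.4]{WX}. The other $\nu$
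components are the critical values of $a$ and $\hat a$. These do not appear in
\cite{WX}, and they correspond to the discrete spectrum found by Carlet and
Hern\'andez Iglesias \cite{CH} in the Toda case.

The restriction to generic points is necessary. If $p$ is a multiple zero of
$a'$ with $|p|>1$, then $X=\frac{z}{z^2-p^2}\,(a',\hat a')$ is a nonzero
tangent vector with $\kappa(X)^2=0$. This happens on $\cM_{2,1}$ at
$a=z^4-12z^2-64z^{-2}$, $\hat a=a-z^2$, with $p=2$.
\end{rem}

\section{Conclusion and outlook}

The metric \eqref{metric2} and the potential \eqref{poten} are those of
\cite{WX}, so the Frobenius structure obtained here is theirs. In place of the
product of covectors, the inversion of the metric, the table of three-point
functions and the four-point calculation, the proof uses Lemma~\ref{lem-kappa}
and Proposition~\ref{prp-key}. Of the three conditions in (M2) only
$\zeta'\ne0$ was used, so the theorem holds on the larger space where the other
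two are dropped.

Evenness guarantees that $f$ has a single-valued primitive on every circle.
This fails for the Toda and Whitham manifolds of \cite{CDM,MWZ1,MWZ2}, where
the analogue of \eqref{Phi} would need logarithmic terms. It would be
interesting to carry the argument over to those cases.

\end{document}
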